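\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\p}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\e}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Asymptotic Length of the Longest Paths\\ in Random Apollonian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Random Apollonian Network (RAN) is grown from a triangle by repeatedly inserting a vertex of degree three into a uniformly random bounded face.
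We prove that the length of a longest path in a RAN with $m$ faces, divided by $m^{\alpha}$, converges almost surely and in $L^2$ to a positive random variable, which is not constant.
The exponent $\alpha$ is the unique value for which an explicit distributional equation has a nonzero solution of finite variance.
We also show that $0.888<\alpha<0.94$.
The best previous upper bound had exponent $1-4\times10^{-8}$.
\end{abstract}

\section{Introduction}

Random Apollonian networks were introduced by Zhou, Yan and Wang~\cite{zyw} as a model of planar networks with a power law degree sequence.
To \emph{subdivide} a triangular face is to place a new vertex in it, adjacent to its three corners.
By a \emph{network} we mean a plane graph that arises from a triangle through finitely many subdivisions, and by a \emph{face} we mean a bounded face.
When each face to be subdivided is selected uniformly at random, the result is a \emph{Random Apollonian Network (RAN)}.
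A network with $n$ vertices has $m=2n-5$ faces.
We write $\cL_m$ for the number of vertices of a longest path at the stage when the growing RAN has $m$ faces; thus $m$ is always odd.

Frieze and Tsourakakis~\cite{ft} conjectured that $\cL_m$ is typically linear in $m$.
Ebrahimzadeh, Farczadi, Gao, Mehrabian, Sato, Wormald and Zung~\cite{source} disproved this by showing that $\cL_m=o(m)$ asymptotically almost surely (a.a.s.), that is, with probability tending to one.
They also gave the lower bounds $\cL_m\ge m^{\log2/\log3}+2$ and $\e{\cL_m}=\Omega(m^{0.88})$.
Cooper and Frieze~\cite{cf} reduced the upper bound to $m\exp(-\log^c m)$ for any $c<2/3$.
Collevecchio, Mehrabian and Wormald~\cite{cmw} then obtained $\cL_m=O(m^{\delta})$ almost surely, with $\delta=1-4\times10^{-8}$.
To our knowledge these are the best bounds available, and it was not known whether $\cL_m$ has a growth exponent at all.
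Our main result describes the first-order behaviour of $\cL_m$.

\begin{theorem}\label{thm:limit}
There are a constant $\alpha$ and a random variable $W$, almost surely positive and finite, such that
$$\cL_m/m^{\alpha}\longrightarrow W\qquad\text{almost surely and in }L^2.$$
The distribution of $W$ has unbounded support.
\end{theorem}

In particular $\e{\cL_m}\sim\e{W}m^{\alpha}$, but $\cL_m$ is not a.a.s.\ asymptotic to any deterministic function of $m$.

Some notation is needed to identify $\alpha$.
Let $\cC$ be the cone of vectors $w=(x_1,x_2,x_3,y_1,y_2,y_3)$ with $0\le x_i\le y_j$ for all $i,j$.
Given $w^1,w^2,w^3\in\cC$, where $w^i$ has coordinates $x^i_j,y^i_j$, define $F(w^1,w^2,w^3)$ to be the vector with coordinates
\begin{equation}\label{eq:F}
\begin{aligned}
x_k&=\max\left\{y^k_k,\ \ x^k_j+x^i_k,\ \ x^i_k+x^j_k\right\},\\
y_k&=\max\left\{y^k_k,\ \ x^k_j+y^i_k,\ \ x^j_k+y^i_k,\ \ y^j_j+x^i_i,\ \ x^k_j+x^j_i+x^i_i\right\}.
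\end{aligned}
\end{equation}
Here each maximum also runs over both choices of $(i,j)$ with $\{i,j,k\}=\{1,2,3\}$.
Throughout, $U$ is uniform on $[0,1]$ and independent of the variables that it multiplies.

\begin{theorem}\label{thm:equation}
For $\zeta>0$ consider the distributional equation
\begin{equation}\label{eq:rde}
B\stackrel{d}{=}U^{2\zeta}F(B^1,B^2,B^3),
\end{equation}
where $B^1,B^2,B^3$ are independent copies of a random vector $B\in\cC$.
It has a nonzero square-integrable solution if and only if $\zeta=\alpha$.
The law of this solution is unique up to a constant scale factor.
\end{theorem}

We do not have a closed form for $\alpha$, but we can improve both of the known numerical bounds.

\begin{theorem}\label{thm:bounds}
The exponent satisfies {\rm(a)} $\alpha<0.94$ and {\rm(b)} $\alpha>0.888$.
\end{theorem}

The proofs rest on an exact recursion for paths between corners of a network, which refines the inequality behind the lower bounds of~\cite{source}.
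In continuous time it generates a monotone sublinear semigroup.
We show that after normalisation this semigroup is uniformly Lipschitz in $L^2$, and that its orbits converge to a single ray.

Equation~\eqref{eq:rde} is of the max-type surveyed by Aldous and Bandyopadhyay~\cite{ab}.
The closest result to Theorem~\ref{thm:limit} that we know is due to Adhikari, Borga, Budzinski, Da Silva and S\'enizergues~\cite{abbds}.
They prove a limit theorem of the same form for the longest increasing subsequence of permutations sampled from a Brownian separable permuton, with an explicit equation for the exponent.
We do not use their results.
The continuous-time embedding appears in~\cite{source}, and the Dirichlet description of the splits in~\cite{cmw}.
Our use of monotonicity and convexity is in the spirit of nonlinear Perron--Frobenius theory, and Lemma~\ref{lem:strict} is a local modification argument of a kind familiar from percolation.

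Section~\ref{sec:prelim} sets up the recursion, and Section~\ref{sec:order} finds the order of growth.
Theorems~\ref{thm:limit} and~\ref{thm:equation} are proved in Section~\ref{sec:limit}, and the two parts of Theorem~\ref{thm:bounds} in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

The length of a path is its number of edges.
Vectors are compared coordinatewise, $|w|$ is the maximum norm, $\one$ is the all-ones vector, and $w_\sigma$ is the coordinate of $w$ named $\sigma$.
The letters $c,C$ denote positive constants that may change from line to line.

Label the corners of a network $1,2,3$.
Let $y_k$ be the greatest length of a path joining the two corners other than $k$, and let $x_k$ be the greatest length of such a path avoiding $k$.
These six numbers form the \emph{profile} of the network.
A single triangle has profile $\vv=(1,1,1,2,2,2)$.
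When a triangle is subdivided, its \emph{child} $i$ is the new triangle not containing corner $i$, and in this child the new vertex is labelled $i$.

Suppose that a network $G$ is obtained from a network $H$ by further subdivisions.
Each face of $H$ then bounds a network in $G$, and so has a profile.
A \emph{route} is a path in $H$ in which every edge is assigned to a face of $H$ containing it.
A face receives at most two edges.
If it receives one, its weight is its $x$-coordinate for the ends of that edge.
If it receives two, its weight is its $y$-coordinate for the ends of that two-edge path.
Other faces have weight zero, and the weight of the route is the total weight of the faces.

\begin{lemma}\label{lem:route}
For distinct vertices $a,b$ of $H$, the greatest length of an $(a,b)$-path in $G$ equals the greatest weight of a route from $a$ to $b$.
The same holds if paths and routes must avoid a given vertex of $H$.
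\end{lemma}

\begin{proof}
Cut an $(a,b)$-path at the vertices of $H$.
Each piece joins two corners of a face of $H$ and stays in that closed face.
The pieces thus define a route whose weight is at least the length of the path.
Conversely, given a route, replace the one or two edges assigned to each face by a path attaining the weight of that face.
The result is a path, because faces have disjoint interiors and the middle vertex of a two-edge piece occurs nowhere else in the route.
\end{proof}

\begin{corollary}\label{cor:F}
If the three children of the outer triangle have profiles $w^1,w^2,w^3$, then the network has profile $F(w^1,w^2,w^3)$.
\end{corollary}

\begin{proof}
Take $H=K_4$ with inner vertex $v$.
The paths from $i$ to $j$ are $ij$, $ivj$, $ikj$, $ivkj$ and $ikvj$.
The routes on the first two have weights $x_k^k\le y_k^k$ and those listed for $x_k$ in~\eqref{eq:F}.
The four routes on $ivkj$ give the last four terms for $y_k$, and $ikvj$ is symmetric.
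The route on $ikj$ has weight $x^j_j+x^i_i\le y^j_j+x^i_i$.
Finally, each term for $x_k$ is at most a term for $y_k$.
\end{proof}

It can be read off from~\eqref{eq:F} that $F$ maps $\cC^3$ into $\cC$.
It is monotone and \emph{sublinear}, that is, convex and positively homogeneous, and
\begin{equation}\label{eq:norm}
\max_i|w^i|\le|F(w^1,w^2,w^3)|\le\sum_i|w^i|.
\end{equation}
Let $T$ be a finite rooted tree in which every node has zero or three ordered children, and let its leaves $f$ carry labels $w^f\in\cC$.
Applying $F$ from the leaves upwards gives a vector $\Phi_T((w^f))$ at the root.
Each of its coordinates is a maximum of finitely many sums of the form $\sum_f w^f_{\sigma(f)}$, and no leaf occurs twice in a sum.

We now pass to continuous time.
Give the words $u\in\{1,2,3\}^*$ independent exponential lifetimes $\tau_u$ of mean one, and write $\omega=(\tau_u)$.
The empty word, with lifetime $\tau$, is the initial triangle.
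Triangle $u$ is born at time $b_u$, the sum of the lifetimes of its proper ancestors, and is subdivided at time $b_u+\tau_u$.
Let $G(t)$ be the network at time $t$, let $T_t$ be its tree of triangles, and let $\cF_t$ be the history up to time $t$.
The number $N_t$ of faces is a Markov branching process, with
\begin{equation}\label{eq:pgf}
\e{z^{N_t}}=ze^{-t}\bigl(1-(1-e^{-2t})z^2\bigr)^{-1/2}.
\end{equation}
The martingale $e^{-2t}N_t$ converges almost surely and in $L^2$ to a variable $\xi$, which by~\eqref{eq:pgf} is distributed as the square of a standard Gaussian.
The sequence of networks visited is the RAN process, and it is independent of $(N_t)_{t\ge0}$.

If $\xi_1,\xi_2,\xi_3$ are independent copies of $\xi$, we write $\chi=\xi_1+\xi_2+\xi_3$ and $D_i=\xi_i/\chi$.
The vector $(D_1,D_2,D_3)$ is independent of $\chi$ and has the Dirichlet$(\frac12,\frac12,\frac12)$ law.
Equivalently, it consists of the squared coordinates of a uniform point of the unit sphere in $\mathbb{R}^3$.
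In particular $D_1\stackrel{d}{=}U^2$ and $\xi\stackrel{d}{=}U^2\chi$.

For a leaf $f$ of $T_t$, let $\omega^f$ consist of the remaining lifetime of $f$ and the lifetimes of its descendants.
Given $\cF_t$, the $\omega^f$ are independent copies of $\omega$.
Let $\cH$ be the set of $\cC$-valued functions $A$ of $\omega$ with $\|A\|=\e{|A|^2}^{1/2}<\infty$, and put
$$P_tA=\Phi_{T_t}\bigl((A(\omega^f))_f\bigr).$$
A nonnegative scalar function $\eta$ is identified with $\eta\one$.
The maps $P_t$ are monotone and sublinear, and $P_{t+s}=P_tP_s$.
By Corollary~\ref{cor:F}, the profile of $G(t)$ is $V(t)=P_t\vv$, which is nondecreasing in $t$.

\section{Order of growth}\label{sec:order}

Let $g(t)=\e{V(t)_{x_1}}$.
By symmetry, the choice of $x$-coordinate is immaterial.
Since a profile satisfies $y_k\le x_1+x_2+x_3$, we have $\E|V(t)|\le3g(t)$.
The aim of this section is to show that $g$ grows exactly exponentially.
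Supermultiplicativity follows from convexity, and the work lies in the reverse inequality.

Indeed $\E V(s)\ge\frac12g(s)\vv$, so Jensen's inequality conditional on $\cF_t$ gives
\begin{equation}\label{eq:super}
g(t+s)\ge\tfrac12g(t)g(s).
\end{equation}
The proof of~\cite[Theorem~1.2(a)]{source} shows that every network with $m$ faces has $\min_kx_k\ge m^{\log2/\log3}$.
As $\log2/\log3>5/8$, we obtain
\begin{equation}\label{eq:fast}
g(t)\ge ce^{5t/4}\qquad\text{and}\qquad g(t-s)\le Ce^{-5s/4}g(t)\quad(0\le s\le t).
\end{equation}

The next lemma compares sparse random labels with one extra unit of growth.

\begin{lemma}\label{lem:sparse}
Let $\cE$ be an event of probability $q=e^{-2r}$, with indicator $1_\cE$.
Then $\|P_r1_\cE\|\le C$, and for all $s\ge0$,
$$\e{|P_{s+r}1_\cE|\mid\cF_s}\le6\,\e{|V(s+1)|\mid\cF_s}.$$
\end{lemma}

\begin{proof}
Let $M$ count the leaves $f$ of $T_r$ with $\omega^f\in\cE$, so that $|P_r1_\cE|\le M$.
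We have $(1-q)(1+q/4)^2\le1-7q/16$.
Hence~\eqref{eq:pgf} with $z=1+q/4$ gives $\e{(5/4)^M}\le5/\sqrt7<2$, and the first assertion follows.

Let $K$ count the leaves of $T_1$ in $\{1,2\}^*$.
This is a binary Yule process at time one, so $\p{K>j}=(1-e^{-1})^j$.
For $j\ge1$ we have $\p{M>6j}\le2(4/5)^{6j}\le\p{K>j}$, so $M$ is stochastically dominated by $6K$.
On the other hand, \eqref{eq:F} gives $\min_kx_k\ge\min_kx^1_k+\min_kx^2_k$, and so $V(1)\ge K\one$.
Apply this comparison independently at each leaf of $T_s$, and use the monotonicity of $\Phi_{T_s}$.
\end{proof}

\begin{lemma}\label{lem:L2}
For every square-integrable $\eta\ge0$ and every $t$, we have $\|P_t\eta\|\le Cg(t)\|\eta\|$.
\end{lemma}

\begin{proof}
Let $\cE,q,r$ be as above.
By~\eqref{eq:norm}, $\E|V(s+1)|\le e^2\E|V(s)|$.
So for $t\ge r$, Lemma~\ref{lem:sparse} and~\eqref{eq:fast} give
$$\E|P_t1_\cE|\le Cg(t-r)\le Cg(t)q^{5/8}.$$
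For $t<r$ the same final bound holds, since $\E|P_t1_\cE|\le e^{2t}q\le(e^{2t}q)^{5/8}$.
Now assume $\|\eta\|=1$, and note that
\begin{equation}\label{eq:layers}
\eta\le1+\sum_{j\ge0}2^{j+1}1_{\{\eta>2^j\}},\qquad\sum_{j\ge0}2^{j}\,\p{\eta>2^j}^{5/8}\le\sum_{j\ge0}2^{-j/4}<\infty.
\end{equation}
By sublinearity, $h_1(t):=\E|P_t\eta|\le Cg(t)$.

The function $h_2(t)=\|P_t\eta\|^2$ is locally bounded.
Conditioning on $\tau$ and using~\eqref{eq:norm},
$$h_2(t)\le e^{-t}+\int_0^te^{-(t-s)}\bigl(3h_2(s)+6h_1(s)^2\bigr)\dd s.$$
Gronwall's inequality yields $h_2(t)\le e^{2t}+6\int_0^te^{2s}h_1(t-s)^2\dd s$.
By~\eqref{eq:fast}, this is at most $Cg(t)^2$.
\end{proof}

Taking $\eta=2$ shows that $\|V(s)\|\le Cg(s)$.
Taking $\eta=|V(s)|$ then shows that $g(t+s)\le Cg(t)g(s)$.
With~\eqref{eq:super} and Fekete's lemma, we conclude that for some $\gamma\ge5/4$,
\begin{equation}\label{eq:gamma}
ce^{\gamma t}\le g(t)\le Ce^{\gamma t}\qquad(t\ge0).
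\end{equation}
We define $\alpha=\gamma/2$ and $S_t=e^{-\gamma t}P_t$.

\begin{corollary}\label{cor:semigroup}
For $A,A'\in\cH$ and $t\ge0$,
\begin{gather}
\|S_tA-S_tA'\|\le C\|A-A'\|,\label{eq:lip}\\
\bigl\|S_tA-\e{S_tA\mid\cF_t}\bigr\|\le Ce^{-t/4}\|A\|.\label{eq:ES}
\end{gather}
Moreover, if $t_n\to\infty$, then $(S_{t_n}A)$ has a subsequence converging in $L^2$.
\end{corollary}

\begin{proof}
Sublinearity gives $|S_tA-S_tA'|\le|S_t(|A-A'|)|$, so~\eqref{eq:lip} follows from Lemma~\ref{lem:L2}.
Changing one leaf label changes $\Phi_{T_t}$ by at most the norm of that change.
By the Efron--Stein inequality, the variance of each coordinate of $S_tA$ given $\cF_t$ is therefore at most $Ce^{-2\gamma t}N_t\|A\|^2$.
This proves~\eqref{eq:ES}.

Fix $t$.
The vectors $\e{S_{t+s}A\mid\cF_t}$, $s\ge0$, are functions of the countably-valued variable $T_t$, and they are bounded by $C\|A\|N_t$.
By dominated convergence they lie in a compact subset of $L^2$.
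Applying~\eqref{eq:ES} to $S_sA$ shows that every $S_{t+s}A$ is within $Ce^{-t/4}\|A\|$ of this compact set.
As $t$ is arbitrary, $(S_{t_n}A)$ is totally bounded.
\end{proof}

\section{Asymptotic length of a longest path}\label{sec:limit}

In this section we establish Theorems~\ref{thm:limit} and~\ref{thm:equation}.
Here is an outline.
We measure $A\in\cH$ by
$$p(A)=\limsup_{t\to\infty}\e{(S_tA)_{x_1}}.$$
This functional is monotone, positively homogeneous and Lipschitz, and $p(S_tA)=p(A)$.
We show that it is strictly monotone in a suitable sense.
That forces the semigroup to act additively on any pair of simultaneous limit points of two orbits, which is possible only if they are proportional.
A maximal inequality then gives almost sure convergence, and finally we let the ends of the path move away from the corners.

We start with some small trees that isolate a single coordinate.

\begin{lemma}\label{lem:gadget}
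Each of the following maps can be computed by a fixed finite composition of $F$, using the indicated arguments and the zero vector as inputs:
\begin{itemize}
\item[(a)] $w\mapsto|w|\one$;
\item[(b)] $(a\one,b\one)\mapsto(a+b)\one$;
\item[(c)] for any given coordinate $\sigma$, the map $(w,R\one)\mapsto(11R+w_\sigma)\one$, on the domain $R\ge|w|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_i(w)$ be the value of $F$ with $w$ in position $i$ and zeros elsewhere.
By~\eqref{eq:F}, $F_i$ replaces $x_i$ by $y_i$ and each $y_j$ by $\max\{y_i,y_j\}$, and leaves the other $x_j$ unchanged.
Hence $F_2F_1F_3F_2F_1(w)=|w|\one$, proving~(a).
For~(b), use $F(a\one,b\one,0)$.

In~(c) we may assume $\sigma=x_j$, since for $\sigma=y_j$ we can first apply $F_j$, which preserves the norm.
Put $w,0,R\one$ in positions $i,j,k$, respectively.
The output has norm at most $2R$, and has $x_i=x_j=R+w_{x_j}$ and $x_k=R+w_{x_k}$.
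Next put this output, $0$ and $2R\one$ in positions $k,j,i$.
We get a vector $\tilde w$ of norm at most $4R$ whose three $x$-coordinates equal $3R+w_{x_j}$.
In $F(\tilde w,4R\one,4R\one)$, the terms with three summands equal $11R+w_{x_j}$ and all others are at most $8R$.
Now apply~(a).
\end{proof}

Every finite tree is a possible value of $T_1$.
So~(a) and monotonicity imply $\E S_1A\ge c\vv$, for some $c=c(A)>0$, whenever $A\ne0$.
By Jensen's inequality and~\eqref{eq:gamma},
\begin{equation}\label{eq:positive}
\inf_{t\ge1}\e{(S_tA)_{x_1}}>0\qquad\text{for every nonzero }A\in\cH.
\end{equation}

Call a pair $(A,A')$ of nonzero elements of $\cH$ \emph{admissible} if $(0,0)$ lies in the support of its joint law.
Let $\Sigma$ be the set of pairs $(\Phi_T((w^f)),\Phi_T((w'^f)))$, where $T$ is a finite tree and each $(w^f,w'^f)$ lies in that support.
By continuity, $e^{-\gamma}\Sigma$ is contained in the support of $(S_1A,S_1A')$.
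Put
$$\Sigma_0=\{(a,a'):(a\one,a'\one)\in\Sigma\}.$$
For an admissible pair, Lemma~\ref{lem:gadget}(a) and~(b) show that $\Sigma_0$ is closed under addition and contains pairs with both entries arbitrarily large.
By part~(c), if $(w,w')$ is in the support of $(A,A')$ and $(R,R')\in\Sigma_0$ has large enough entries, then
\begin{equation}\label{eq:read}
(11R+w_\sigma,\ 11R'+w'_\sigma)\in\Sigma_0\qquad\text{for every }\sigma.
\end{equation}

\begin{lemma}\label{lem:strict}
If $(A,A')$ is admissible, $A\le A'$ and $\p{A\ne A'}>0$, then $p(A)<p(A')$.
\end{lemma}

\begin{proof}
Let $B=S_1A$ and $B'=S_1A'$, and let $c_0=\inf_t\e{(S_tB)_{x_1}}$, which is positive by~\eqref{eq:positive}.
By~\eqref{eq:lip}, we can choose $M$ so that $\eta=|B|1_{\{|B|>M\}}$ satisfies $\E|S_t\eta|\le c_0/2$ for all $t$.
By~\eqref{eq:read}, $\Sigma_0$ contains pairs $(a,a')$ with $a<a'$ and $a$ arbitrarily large.
Hence there are $\delta>0$ and an event $\cE$ of probability $q>0$ on which $B\ge(M+1)\one$ and $B'\ge B+\delta\one$.

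Fix $t$, and select a maximising sum in $(P_tB)_{x_1}$ by a deterministic rule.
Among the leaves $f$ occurring in it, let $K_1$ count those with $|B(\omega^f)|\le M$, and let $K_2$ count those with $\omega^f\in\cE$.
Since $(P_tB)_{x_1}\le MK_1+|P_t\eta|$, we have $\E K_1\ge c_0e^{\gamma t}/(2M)$.

Suppose that $f$ is counted by $K_1$, and replace $\omega^f$ by any outcome in $\cE$.
The selected sum strictly increases, while sums not involving $f$ are unchanged.
So $f$ now occurs in every maximising sum.
Resampling one $\omega^f$ at a time, given $\cF_t$, we deduce that $\E K_2\ge q\,\E K_1$.
Finally $(P_tB')_{x_1}\ge(P_tB)_{x_1}+\delta K_2$.
Thus $p(B')\ge p(B)+\delta qc_0/(2M)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $(A,A')$ is admissible and $S_1(A+A')=S_1A+S_1A'$ almost surely, then $A'=\lambda A$ for a constant $\lambda>0$.
\end{lemma}

\begin{proof}
By continuity, $\Phi_T((w^f+w'^f))=\Phi_T((w^f))+\Phi_T((w'^f))$ for every finite $T$ and all labels $(w^f,w'^f)$ in the support.
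Consequently $F$ has the same additivity property on any three pairs from $\Sigma$.
If $R\ge a,b$, then $F(a\one,b\one,R\one)_{x_1}=R+\max\{a,b\}$.
Hence any $(a,a'),(b,b')\in\Sigma_0$ satisfy
$$\max\{a+a',b+b'\}=\max\{a,b\}+\max\{a',b'\},$$
which rules out having both $a<b$ and $a'>b'$.
If two elements of $\Sigma_0$ were not proportional, suitable positive integer multiples of them would be in this forbidden position.
So $\Sigma_0$ lies on a ray $a'=\lambda a$ with $\lambda>0$.
By~\eqref{eq:read}, $w'=\lambda w$ throughout the support.
\end{proof}

\begin{lemma}\label{lem:converge}
There is a nonzero $X\in\cH$ such that $S_tX=X$ for all $t$, and such that $S_tA\to(p(A)/p(\vv))X$ in $L^2$ for every $A\in\cH$.
\end{lemma}

\begin{proof}
Let $A,A'\in\cH$ be nonzero, and suppose that $(S_{t_n}A,S_{t_n}A')\to(Z,Z')$ in $L^2$ with $t_n\to\infty$.
We claim that
\begin{equation}\label{eq:prop}
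Z'=\bigl(p(A')/p(A)\bigr)Z.
\end{equation}
We have $p(Z)=p(A)>0$ and $p(Z')=p(A')>0$.
Conditional on $\tau>r$, the mean of $|S_{t_n}A|+|S_{t_n}A'|$ is $O(e^{-\gamma r})$, uniformly over $t_n\ge r$.
The same then holds for $|Z|+|Z'|$, so $(Z,Z')$ is admissible.
Considering the event $\tau>1$ shows that the pair $(S_1(Z+Z'),\,S_1Z+S_1Z')$ is admissible too.

By sublinearity and the invariance of $p$, the bounded function $\phi(t)=p(S_tA+S_tA')$ is nondecreasing.
Therefore
$$p(S_1Z+S_1Z')=\lim_n\phi(t_n+1)=\lim_n\phi(t_n)=p(Z+Z')=p(S_1(Z+Z')).$$
Lemma~\ref{lem:strict} gives $S_1(Z+Z')=S_1Z+S_1Z'$, and Lemma~\ref{lem:rigid} gives~\eqref{eq:prop}.

By Corollary~\ref{cor:semigroup}, $S_t\vv$ has a limit point $X$, and $p(X)=p(\vv)>0$.
Taking $A=\vv$ and $A'=S_h\vv$ in~\eqref{eq:prop} shows that $S_hX=X$.
Now take $A=X$.
Every limit point of $S_tA'$ then equals $(p(A')/p(\vv))X$, and convergence follows by compactness.
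\end{proof}

Write $Y_t=S_t\vv=e^{-\gamma t}V(t)$ and $Y^*=\sup_t|Y_t|$.

\begin{lemma}\label{lem:as}
We have $\|Y^*\|<\infty$, and $Y_t\to X$ almost surely.
\end{lemma}

\begin{proof}
Since $\E X=\E S_1X\ge c\vv$, Jensen's inequality gives $\e{X\mid\cF_t}=\e{S_tX\mid\cF_t}\ge cY_t$.
So $\|Y^*\|<\infty$ by Doob's inequality.

Fix $\delta>0$, and let $t$ range over $\{0,\delta,2\delta,\dots\}$.
We claim that for square-integrable $\eta\ge0$,
\begin{equation}\label{eq:maximal}
\E\sup_t|S_t\eta|\le C_\delta\|\eta\|.
\end{equation}
By~\eqref{eq:layers}, it is enough to bound the left side by $C_\delta q^{5/8}$ when $\eta=1_\cE$ and $\p{\cE}=q=e^{-2r}$.
The times $t<r$ contribute at most $\sum_{t<r}e^{3t/4}q\le C_\delta q^{5/8}$.
For $t=r+s$ with $s\ge0$, Lemma~\ref{lem:sparse} gives $\|S_r1_\cE\|\le Cq^{5/8}$ and
$$\e{|S_t1_\cE|\mid\cF_s}\le Cq^{5/8}\,\e{Y^*\mid\cF_s}.$$
The supremum of the right side has expectation at most $Cq^{5/8}$, by Doob's inequality.
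Also, by~\eqref{eq:ES} applied to $S_r1_\cE$, the $L^2$ distances between $S_t1_\cE$ and $\e{S_t1_\cE\mid\cF_s}$ sum to at most $C_\delta q^{5/8}$.
This proves~\eqref{eq:maximal}.

Applying it to $\eta=|Y_{j\delta}-X|$ gives
$$\E\sup_{k\ge j}|Y_{k\delta}-X|\le C_\delta\|Y_{j\delta}-X\|\to0\qquad(j\to\infty).$$
Thus $Y_{k\delta}\to X$ almost surely.
As $V(t)$ is nondecreasing and $\delta$ is arbitrary, the lemma follows.
\end{proof}

Let $V^u(t)$ be the profile of triangle $u$ in $G(t)$, for $t\ge b_u$.
Let $X^u$ and $Y^{*u}$ be the copies of $X$ and $Y^*$ built from the lifetimes of $u$ and its descendants.
Then $e^{-\gamma t}V^u(t)\to e^{-\gamma b_u}X^u$, and Corollary~\ref{cor:F} gives
\begin{equation}\label{eq:X}
X=e^{-\gamma\tau}F(X^1,X^2,X^3)\qquad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $M_j$ be the maximum of $e^{-\gamma b_u}Y^{*u}$ over the words $u$ of length $j$.
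Then
$$\|M_j\|^2\le\Bigl(\frac{3}{1+2\gamma}\Bigr)^j\|Y^*\|^2\le(6/7)^j\|Y^*\|^2,$$
so $\sum_jM_j$ is square-integrable.
Let $L(t)$ be the greatest length of a path in $G(t)$.
Suppose that all triangles of depth $k$ have been born by time $t$, and let $H_k$ be the network having them as faces.
Let $L_k(t)$ be the greatest length of a path in $G(t)$ with both ends in $H_k$.
We claim that
\begin{equation}\label{eq:ends}
L_k(t)\le L(t)\le L_k(t)+12e^{\gamma t}\sum_{j>k}M_j.
\end{equation}

From any path, remove the part between its first and last vertices in $H_k$, if there are any.
At most two subpaths remain.
Each such subpath $Q$ lies in a triangle $\triangle$ of depth $k$ and has an end strictly inside it.
Cover $\triangle$ by the maximal triangles below it that have no end of $Q$ strictly inside.
The parent of each of these does have an end strictly inside, so there are at most six of them at each depth $j>k$.
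The edges of $Q$ in one such closed triangle $u$ form disjoint paths with ends at its corners.
As there are only three corners, they form at most one path, whose length is at most $|V^u(t)|\le e^{\gamma t}M_j$.
This proves~\eqref{eq:ends}.

By Lemma~\ref{lem:route}, $L_k(t)$ is a fixed continuous, positively homogeneous function of the profiles at depth $k$.
So $e^{-\gamma t}L_k(t)$ converges almost surely.
Letting $k\to\infty$ in~\eqref{eq:ends}, we see that $e^{-\gamma t}L(t)$ converges almost surely to some $L_\infty\ge|X|$.
The case $k=0$ shows that $\sup_te^{-\gamma t}(L(t)+1)$ is square-integrable.

Since $e^{-2t}N_t\to\xi$ and $\gamma=2\alpha$, we obtain $\cL_m/m^\alpha\to W:=L_\infty/\xi^\alpha$ almost surely.
Both $W$ and $W^*=\sup_m\cL_m/m^\alpha$ are independent of $(N_t)$.
Now
$$W^*\cdot\inf_t(e^{-2t}N_t)^\alpha\le\sup_te^{-\gamma t}(L(t)+1),$$
and the infimum is almost surely positive.
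By independence $W^*$ is square-integrable, so the convergence also holds in $L^2$.

By~\eqref{eq:norm} and~\eqref{eq:X}, the probability $q=\p{X=0}$ satisfies $q=q^3$.
As $q<1$, we have $q=0$, and so $W>0$ almost surely.

Finally, the identity $X=S_1X$ gives $X_{x_3}\ge e^{-\gamma}\sum_fX_{x_3}(\omega^f)$, where $f$ runs over the leaves of $T_1$ in $\{1,2\}^*$.
Their number is geometric, so $\p{L_\infty\ge ck}\ge c^k$ for some $c>0$ and all integers $k\ge1$.
On the other hand, $\p{\xi^\alpha>s}\le\exp(-s^{1/\alpha}/2)$, and $\alpha<1$ by Section~\ref{sec:upper}, which does not depend on the present section.
Since $L_\infty=\xi^\alpha W$, the variable $W$ cannot be bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
Since $e^{-\tau}$ is uniform, \eqref{eq:X} shows that $X$ solves~\eqref{eq:rde} with $\zeta=\alpha$.
Conversely, let $\nu$ be the law of a nonzero square-integrable solution for some $\zeta$.
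Choose $B\in\cH$ with law $\nu$, and let $\nu_t$ be the law of $e^{-2\zeta t}P_tB$.
Write $\nu$ as the law of $e^{-2\zeta\tau}F(B^1,B^2,B^3)$, and condition both laws on the value of $\tau$ if $\tau\le t$, and on the event $\tau>t$ otherwise.
On that event they agree, by memorylessness.
So their total variation distance $\Delta(t)$ satisfies $\Delta(t)\le3\int_0^t\Delta(s)\dd s$, and hence vanishes.
Thus $e^{(\gamma-2\zeta)t}S_tB$ has law $\nu$ for all $t$, while $S_tB$ converges to a positive multiple of $X$.
This forces $2\zeta=\gamma$, and $\nu$ is the law of that multiple.
\end{proof}

\section{Upper bound for the exponent}\label{sec:upper}

This section proves Theorem~\ref{thm:bounds}(a) by exhibiting a supersolution of~\eqref{eq:rde}.
For integrable random vectors in $\cC$, write $A\preceq B$ if $\E\psi(A)\le\E\psi(B)$ for all nonnegative, nondecreasing, convex, continuous $\psi$ on $\cC$.
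This order is preserved by mixtures and by multiplication by an independent nonnegative factor.
It is also preserved by applying $F$ to independent arguments, because $F$ is monotone and convex.

\begin{lemma}\label{lem:criterion}
Let $B^1,B^2,B^3$ be independent copies of an integrable $B$, and let $\tilde B=U^{2\zeta}F(B^1,B^2,B^3)$.
If $\tilde B\preceq B$ and all coordinates of $\E\tilde B$ are positive, then $\alpha\le\zeta$.
\end{lemma}

\begin{proof}
Rescale so that $\E\tilde B\ge\vv$, and take $U=e^{-\tau}$.
Define $V_k(t)$ by the same recursion as $V(t)$, except that nodes of depth $k$ get the value $0$.
We show by induction on $k$ that $e^{-2\zeta t}V_k(t)\preceq B$ for all $t$; the case $k=0$ is trivial.

Given $\tau=s\le t$, the induction hypothesis yields $e^{-2\zeta t}V_{k+1}(t)\preceq e^{-2\zeta s}F(B^1,B^2,B^3)$.
Given $\tau>t$, we have $e^{-2\zeta t}V_{k+1}(t)=e^{-2\zeta t}\vv\le\E[\tilde B\mid\tau>t]$, and Jensen's inequality applies.
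Mixing over $\tau$ gives $e^{-2\zeta t}V_{k+1}(t)\preceq\tilde B\preceq B$.
Letting $k\to\infty$ shows that $g(t)\le Ce^{2\zeta t}$.
\end{proof}

For the rest of the section, $\zeta=0.9395$.
Write $\langle x,y\rangle=(x,x,x,y,y,y)$.
Let $\Theta$ equal $I=\langle1,1\rangle$ with probability $4/7$ and $J=\langle\frac45,1\rangle$ with probability $3/7$.
Our supersolution is $B=\xi\Theta$, with $\xi$ and $\Theta$ independent.

Write three independent copies of $B$ as $B^i=\chi D_i\Theta_i$.
In this section subscripts refer to the three copies.
Put $d_i=D_i/5$ if $\Theta_i=J$ and $d_i=0$ otherwise, and put $x_i=D_i-d_i$.
By~\eqref{eq:F}, $F(B^1,B^2,B^3)\le\chi\langle\sx,\sy\rangle$, where
\begin{equation}\label{eq:xy}
\begin{aligned}
\sx&=\max_{i\ne j}\{D_i,\ x_i+x_j\}=\sum_ix_i-\min_ix_i+\sum_i\Bigl(d_i-\max_{j\ne i}x_j\Bigr)_+,\\
\sy&=\max_{i\ne j}\{x_1+x_2+x_3,\ D_i+x_j\}=\sum_ix_i+\Bigl(\max_id_i-\min_ix_i\Bigr)_+.
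\end{aligned}
\end{equation}
The pair $(\sx,\sy)$ is independent of $\chi$.
Let $\ell=1-\sy$ and $d=\sy-\sx$.

\begin{lemma}\label{lem:numbers}
We have $\E\ell>0.0405$ and $\E\min\{1,\,5d+\frac97\ell\}>0.466$.
\end{lemma}

\begin{proof}
Let $\mu_{abc}=\E\min\{a\xi_1,b\xi_2,c\xi_3\}$ and $\mu_{ab}=\E\min\{a\xi_1,b\xi_2\}$.
With $\varsigma=ab+bc+ca$, the first of the three terms is the smallest with probability
$$\pi_1=1-\frac2\pi\Bigl(\arctan\sqrt{a/b}+\arctan\sqrt{a/c}-\arctan(a/\sqrt\varsigma)\Bigr),$$
by the area formula for a spherical polygon.
Gaussian integration by parts shows that this event contributes
$$a\pi_1-\frac2\pi\Bigl[\frac{a}{a+b}\Bigl(\sqrt{ab}-\frac{ab}{\sqrt\varsigma}\Bigr)+\frac{a}{a+c}\Bigl(\sqrt{ac}-\frac{ac}{\sqrt\varsigma}\Bigr)\Bigr]$$
to $\mu_{abc}$.
Defining $\pi_2,\pi_3$ symmetrically and summing, and then letting $c\to\infty$, we find
\begin{align*}
\mu_{abc}&=a\pi_1+b\pi_2+c\pi_3-\tfrac2\pi\bigl(\sqrt{ab}+\sqrt{bc}+\sqrt{ca}-\sqrt\varsigma\bigr),\\
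\mu_{ab}&=\tfrac2\pi\bigl(a\arctan\sqrt{b/a}+b\arctan\sqrt{a/b}-\sqrt{ab}\bigr).
\end{align*}
The values needed, rounded to five decimals, are
$$\begin{array}{llll}
\mu_{11}=0.36338,&\mu_{14}=0.61226,&\mu_{15}=0.64736,&\mu_{114}=0.26877,\\
\mu_{115}=0.27809,&\mu_{144}=0.41227,&\mu_{145}=0.43117,&\mu_{155}=0.45150,\\
\mu_{444}=0.77119,&\mu_{445}=0.82755,&\mu_{455}=0.89131,&\mu_{555}=0.96399.
\end{array}$$
Condition on the number $k$ of copies with $\Theta_i=J$.
In~\eqref{eq:xy}, expand each maximum into minima by inclusion--exclusion.
Since $\E\chi=3$, we have $15\,\E\min\{aD_1/5,bD_2/5,cD_3/5\}=\mu_{abc}$, and the conditional means are as follows.
$$\begin{array}{c|c|l|l}
k&\text{probability}&15\,\E[1-\sy\mid k]&15\,\E[1-\sx\mid k]\\\hline
0&64/343&0&\mu_{555}\\
1&144/343&\mu_{155}&\mu_{455}+2\mu_{15}-\mu_{155}\\
2&108/343&\mu_{11}+2\mu_{145}-\mu_{115}&\mu_{445}+2\mu_{14}+2\mu_{15}-2\mu_{145}\\
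3&27/343&3\mu_{11}+3\mu_{144}-3\mu_{114}&\mu_{444}+6\mu_{14}-3\mu_{144}
\end{array}$$
Averaging gives $\E[1-\sy]=0.040509$ and $\E[1-\sx]=0.129524$, each to within $5\times10^{-6}$.
Thus $\E\ell>0.0405$, $\E d>0.089$ and $\E[5d+\frac97\ell]>0.497$.

It remains to show that $\E(5d+\frac97\ell-1)_+<0.031$.
If $\sy=D_i+x_j$ with $i\ne j$, then $d\le D_i/5$ and $\ell\le\frac35(1-D_i)$, so the positive part vanishes.
Otherwise $d\le\min_ix_i$ and $\ell=\sum_id_i$.
With $\delta=\min_iD_i$, the quantity $5d+\frac97\ell-1$ is then at most
\begin{itemize}
\item $4(\delta-\frac{13}{70})$, if the copy attaining $\delta$ has $\Theta_i=J$ (probability $3/7$);
\item $5(\delta-\frac15)$, if $k=0$ (probability $64/343$);
\item $\frac{166}{35}(\delta-\frac{13}{83})$, in the remaining case (probability $132/343$).
\end{itemize}
Which of these three cases occurs is independent of $\delta$.
Relative to the uniform law on the simplex, $(D_1,D_2,D_3)$ has density $(4\pi\sqrt{D_1D_2D_3})^{-1}$.
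On $\{\delta\ge s\}$ we have $D_1D_2D_3\ge s^2(1-2s)$, and this set has uniform measure $(1-3s)^2$.
Therefore
$$\E(\delta-s)_+\le\frac{(1-3s)^3}{36\pi s\sqrt{1-2s}}\qquad(0<s<1/3).$$
The three cases thus contribute less than $0.00895$, $0.00341$ and $0.01853$, whose sum is less than $0.031$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(a)]
Let $\rho$ be independent of everything else, equal to $1$ with probability $\zeta$ and to $1/3$ otherwise.
We first show that
\begin{equation}\label{eq:direction}
\langle\sx,\sy\rangle\preceq\rho\Theta.
\end{equation}
Put $O=\frac13\E\Theta=\langle\frac{32}{105},\frac13\rangle$, and define random weights by
$$p_O=\tfrac32\ell,\qquad p_O+p_J=\min\{1,\,5d+\tfrac97\ell\},\qquad p_O+p_J+p_I=1.$$
To see that they are nonnegative, order the copies so that $x_1\ge x_2\ge x_3$.
Then $\sx=\max\{x_1+x_2,D_1\}$, and in either case $d\ge\max\{x_3,d_2\}$.
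So $\ell\le D_3+d_2\le\frac94d$.
Together with $\ell\le1/5$, this gives $p_J\ge0$.

The vector $p_OO+p_JJ+p_II$ has $y$-coordinates equal to $\sy$.
Its $x$-coordinates are smaller than these by $p_O/35+p_J/5\le d$.
It therefore dominates $\langle\sx,\sy\rangle$.
By Jensen's inequality, $\langle\sx,\sy\rangle$ precedes, in the order $\preceq$, the law with masses $\E p_O,\E p_J,\E p_I$ at $O,J,I$.
Lemma~\ref{lem:numbers} gives $\E p_O>1-\zeta$ and $\E p_I<0.534<\frac47\zeta$.
Since $O\le J\le I$, that law is stochastically dominated by the one with masses $1-\zeta,\frac37\zeta,\frac47\zeta$.
A second use of Jensen's inequality replaces $O$ by $\Theta/3$, and proves~\eqref{eq:direction}.

Next, $U^{2\zeta}\rho$ and $U^2$ both have mean $1/3$, and the ratio of their densities at $s\in(0,1)$ is
$$s^{\frac1{2\zeta}-\frac12}\Bigl(1+\frac{1-\zeta}{\zeta}\,3^{\frac1{2\zeta}}\,1_{\{s<1/3\}}\Bigr).$$
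This increases on $(0,1/3)$ and is less than one on $(1/3,1)$, so it exceeds one exactly on an interval $(s_0,1/3)$.
The classical cut criterion now gives $\E\psi(U^{2\zeta}\rho)\le\E\psi(U^2)$ for convex $\psi$: subtract from $\psi$ the affine function agreeing with it at $s_0$ and $1/3$.
Altogether,
$$U^{2\zeta}F(B^1,B^2,B^3)\preceq U^{2\zeta}\rho\,\chi\Theta\preceq U^2\chi\Theta\stackrel{d}{=}B.$$
By Lemma~\ref{lem:criterion}, $\alpha\le0.9395$.
\end{proof}

\section{Lower bound for the exponent}\label{sec:lower}

The bound $0.88$ in~\cite{source} comes from paths that always enter the two larger children of a triangle.
We gain over this by also using the $y$-coordinates, which allow a path to spend both of its pieces in one dominant child.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(b)]
By Lemma~\ref{lem:as}, $X=\xi^\alpha\tilde X$, where $\tilde X$ is the limit of the profile of the RAN divided by $m^\alpha$, and is independent of $\xi$.
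By symmetry, $\E\tilde X$ is a positive multiple of $w=\langle1,1+\kappa\rangle$ for some $\kappa\ge0$.
Take expectations in~\eqref{eq:X}, applying Jensen's inequality conditional on the three copies of $\xi$.
As $\E\xi^\alpha=\E U^{2\alpha}\,\E\chi^\alpha$, the result is
$$w\ge\E F(D_1^\alpha w,D_2^\alpha w,D_3^\alpha w).$$
Suppose that $\alpha\le0.888$.
Let $\beta=1.776$ and $s_i=D_i^{\beta/2}\le D_i^\alpha$.
Then $\E\sum_is_i=3/(1+\beta)>1.08069$.
For any $0\le\theta\le\min\{\kappa,1\}$, the coordinates $y_3$ and $x_3$ of the last display give
\begin{align}
1+\kappa&>1.08069+2\,\E(\theta s_1-s_2)_+,\label{eq:low1}\\
1&>1.08069-\E\min_is_i+\E\bigl(\theta s_3-\max\{s_1,s_2\}\bigr)_+.\label{eq:low2}
\end{align}
Here~\eqref{eq:low1} uses the terms $s_1+s_2+s_3$, $(1+\theta)s_1+s_3$ and $(1+\theta)s_2+s_3$, and the fact that $\theta s_1>s_2$ and $\theta s_2>s_1$ cannot both hold.

Central projection of the sphere shows that, for a positively homogeneous function $h\ge0$,
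$$\E h(s_1,s_2,s_3)=\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{h(1,a^\beta,b^\beta)}{(1+a^2+b^2)^{(3+\beta)/2}}\dd a\dd b.$$
Write $r=\theta^{1/\beta}$.
Replacing the exponent $(3+\beta)/2$ by $5/2$ and integrating over $b$, we get
$$\E(\theta s_1-s_2)_+\ge\frac{4}{3\pi}\,\frac{\theta r\beta}{\beta+1}\,(1+r^2)^{-2}.$$
By~\eqref{eq:low1} we may take $\theta=0.08$, and then the right side exceeds $0.00467$.
So~\eqref{eq:low1} gives $\kappa>0.09$.

Now take $\theta=0.09$.
The weight $(\theta-\max\{a,b\}^\beta)_+$ on the positive quadrant has integral $\theta r^2\beta/(\beta+2)$.
Under this weight, the mean of $a^2+b^2$ is $\frac23r^2\frac{\beta+2}{\beta+4}<r^2/2$.
By symmetry and Jensen's inequality,
\begin{equation}\label{eq:bonus}
\E\bigl(\theta s_3-\max\{s_1,s_2\}\bigr)_+\ge\frac2\pi\,\frac{\theta r^2\beta}{\beta+2}\Bigl(1+\frac{r^2}2\Bigr)^{-(3+\beta)/2}>0.00165.
\end{equation}

Finally, for $0\le v\le1/\sqrt3$, inclusion--exclusion gives
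\begin{align*}
\p{\min_iD_i>v^2}&=1-3v+\frac6\pi\int_0^v\!\!\int_0^v\frac{\mathrm{d}a\dd b}{\sqrt{1-a^2-b^2}}\\
&=1-3v+\sum_{k\ge1}h_k(3v^2)^k.
\end{align*}
All the $h_k$ are positive, with $h_1=\frac2\pi$, $h_2=\frac2{9\pi}$ and $h_3=\frac7{135\pi}$.
Setting $v=1/\sqrt3$ shows that $\sum_kh_k=\sqrt3-1$.
Integrating against $\beta v^{\beta-1}\dd v$, we obtain
$$\E\min_is_i=3^{-\beta/2}\Bigl(1-\frac{\sqrt3\,\beta}{\beta+1}+\sum_{k\ge1}\frac{h_k\beta}{\beta+2k}\Bigr)<0.08231,$$
where the terms with $k\ge4$ have been bounded in total by $(\sqrt3-1-h_1-h_2-h_3)\beta/(\beta+8)$.
Substituting this and~\eqref{eq:bonus} into~\eqref{eq:low2} gives
$$1>1.08069-0.08231+0.00165=1.00003,$$
a contradiction.
\end{proof}

\end{document}
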